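# Convexity and the least common modification of the excentric compactifications

Claude

*Autonomous unpublished manuscript*

*Abstract.* We give a short proof of Zucker's theorem that the least common modification of the excentric Borel–Serre and toroidal compactifications of a locally symmetric variety maps to the latter by a homotopy equivalence with contractible fibers. The proof rests on the fact that boundary points of both kinds have neighborhoods that are convex in Siegel coordinates. We also recover the homotopy equivalence of the two compactifications, and the Goresky–Tai conjecture on homogeneous vector bundles.

**Contents**

Introduction
1. Partial compactifications of convex sets
2. The two kinds of boundary in Siegel coordinates
3. The least common modification
4. Homogeneous vector bundles

References

## Introduction

Let $X=\Gamma\backslash D$ be a locally symmetric variety, with $\Gamma$ neat. The identity of $X$ seldom extends to a mapping between a toroidal compactification $X^{\rm tor}$ and the reductive Borel–Serre compactification $\overline X^{\rm red}$. Goresky and Tai [GT] therefore studied the closure of $X$ in their product, the *least common modification*. They proved that it is homotopy equivalent to $X^{\rm tor}$ when the fans are sufficiently fine. Zucker took up the same question for the excentric compactifications of [HZ2]. His main theorem [Z2: 3.1.1] says that
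$$\mathrm{LCM}(\overline X^{\rm exc},X^{\rm tor,exc})\longrightarrow X^{\rm tor,exc}$$
has contractible fibers and is a homotopy equivalence.

We derive this from one observation. In Siegel coordinates, both boundaries are attached to a convex cone $C$, and *every boundary point has arbitrarily small neighborhoods that meet $C$ in convex sets*. For the toroidal boundary this is evident. For the Borel–Serre boundary it holds because linear projections embed each corner in a product of spheres (Proposition 2.2.3). The fibers in the theorem are Borel–Serre closures of open simplices, and a partition of unity contracts them (Lemma 1.1.1).

The dual complexes, joins, cores, Satake compactifications and basechange formalism of [Z2] are not needed, nor is any stratification or triangulation of the least common modification. We use no result of [Z2] or [GT]. The inputs are the constructions of [AMRT] and [BS], and Smale's Vietoris theorem.

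Some condition on the fans is necessary (Remark 3.4.2). The compactifications in [Z2] are smooth and projective, and the arithmetic quotients of the fans are treated there as triangulations. We prove the theorem for all projective simplicial fans without self-identifications, and for their simplicial refinements. We also give a necessary and sufficient condition for an arbitrary simplicial fan, so the proof covers every case in which the assertion is true.

Two later works are close to this one. Kato, Nakayama and Usui [KNU] obtain a variant of the Goresky–Tai theorem from their theory of $SL(2)$-orbits. They replace the least common modification by a space of ratios, and get a weak homotopy equivalence. Brown [Br] identifies the Borel–Serre space of $GL_n$ with the closure of the projectivized cone of positive forms in an iterated blow-up along linear subspaces. Proposition 2.2.3 is a version of that description for all the cones occurring here. Other borrowed ideas are credited where they are used.

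Section 1 contains the topology, and Section 2 describes the two boundaries. The theorem is proved in Section 3. Section 4, which is not needed for that proof, treats the conjecture of Goresky and Tai, first established in [Z2].

## 1. Partial compactifications of convex sets

**(1.1) A contraction lemma.** A *partial compactification* of a space $A$ will mean a locally compact, separable, metrizable space containing $A$ as a dense open subset. Given two of them, $\mathrm{LCM}(Y_1,Y_2)$ is the closure of the diagonal copy of $A$ in $Y_1\times Y_2$. A space is *locally contractible* if each neighborhood of a point contains a smaller one whose inclusion is null-homotopic.

Let $A$ be a non-empty convex subset of a finite-dimensional real vector space, and a dense subspace of a metrizable space $Y$. A *convex base* of $Y$ is a base of open sets that meet $A$ in convex sets. The following argument is modeled on Dugundji's extension formula [Du].

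**Lemma 1.1.1.** *If $Y$ has a convex base, then $Y$ is contractible and locally contractible.*

*Proof.* Choose a metric $d$ on $Y$. The sets $\{(y,t):d(y,a)<t\}$, for $a\in A$, form an open cover of $Y\times(0,1]$. Let $\{\psi_a\}$ be a subordinate locally finite partition of unity, and put
$$H(y,t)=\sum_a\psi_a(y,t)\,a\in A\quad(t>0),\qquad H(y,0)=y.$$
This is continuous for $t>0$. Let $O$ be a basic neighborhood of $y_0$, containing the ball of radius $2r$ about $y_0$. If $d(y,y_0)<r$ and $0<t<r$, every $a$ occurring in the sum lies in the convex set $O\cap A$, so $H(y,t)\in O$. Thus $H$ is continuous everywhere. It deforms $Y$ into the contractible set $A$, so $Y$ is contractible. The same argument applies to each basic open set. $\square$

**(1.2) A criterion for homotopy equivalence.** We use two classical theorems. A finite-dimensional metrizable space that is locally $n$-connected for all $n$ is an absolute neighborhood retract (ANR) [Hu: V, 7.1]. In particular, this holds if it is locally contractible.

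The second is Smale's theorem [Sm]. Let $f:Y\to Y'$ be a continuous surjection of connected compact metrizable spaces. Suppose that $Y$ is locally contractible, and that the fibers are contractible and locally contractible. Then $Y'$ is locally $n$-connected for all $n$, and $f$ is a weak homotopy equivalence. Since ANRs have the homotopy type of CW complexes, Whitehead's theorem gives:

**Proposition 1.2.1.** *If, moreover, $Y$ and $Y'$ are finite-dimensional, then $f$ is a homotopy equivalence.* $\square$

## 2. The two kinds of boundary in Siegel coordinates

As in [Z2], $G$ is an almost simple $\mathbb Q$-group of Hermitian type, $D$ is its symmetric space, and $\Gamma\subset G(\mathbb Q)$ is a neat arithmetic group. Parabolic subgroups are rational, and groups are identified with their real points. Fix $o\in D$, with stabilizer $K$. Levi subgroups are taken stable under the Cartan involution at $o$.

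**(2.1) Standard structure.** We recall the following from [AMRT: III, §§2–4].

Let $P$ be maximal parabolic, with unipotent radical $W_P$ and Levi subgroup $G_hG_\ell$. The center $U=U_P$ of $W_P$ is identified with its Lie algebra. It is centralized by $W_PG_h^0$, and it contains an open convex cone
$$C=C_P=G_\ell^0\cdot\omega\simeq G_\ell^0/(K\cap G^0_\ell).$$
The cones $C_P$ are pairwise disjoint in $\operatorname{Lie}G$.

Put $B_P=W_PG_h^0\cdot o$. The mapping $(w,y)\mapsto\exp(i(y-\omega))w$ identifies $B_P\times U$ with the open set $U(\mathbb C)\cdot D$ of the compact dual. It restricts to
$$B_P\times C\simeq D,\qquad (g\,o,\ g_\ell\,\omega)\mapsto gg_\ell\,o\qquad(g\in W_PG_h^0,\ g_\ell\in G_\ell^0).\tag{2.1.1}$$
The projection $D\to C$ is $P$-equivariant. The group $U$ acts only on the factor $B_P\simeq U\times(U\backslash B_P)$.

A proper parabolic subgroup is uniquely an intersection $R=P_1\cap\dots\cap P_m$ of maximal ones, numbered so that the spaces $U_j=U_{P_j}$ increase. It is called *subordinate* to $P=P_m$. Put $U_0=0$. There is a homomorphism $SL_2(\mathbb R)^m\to G$, compatible with Cartan involutions and complex structures, that carries the positive diagonal matrices $(\operatorname{diag}(a_j,a_j^{-1}))_j$ isomorphically onto the split component $A_R\subset G_\ell$. It has these properties:

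i) The weights of $A_R$ on $\operatorname{Lie}G$ are among $1$, $a_i^{\pm1}$, $a_i^{\pm1}a_j^{\pm1}$. The simple ones are $a_1/a_2,\dots,a_{m-1}/a_m$, and $a_m$ or $a_m^2$.

ii) $U_k=\bigoplus_{i\le j\le k}U_{ij}$, where $U_{ij}$ is the weight space of $a_ia_j$.

iii) $\omega=e_1+\dots+e_m$ with $0\ne e_j\in U_{jj}$, and $e_1+\dots+e_j\in C_{P_j}$.

iv) $(R\cap G_\ell)^0=NM$, where $M$ is the connected centralizer of $A_R$ in $G_\ell$. Here $\operatorname{Lie}N=\bigoplus\mathfrak n_j$, with $\mathfrak n_j$ the sum of the weight spaces of $a_i/a_j$ for $i<j$. The action gives a homeomorphism $N\times M\omega\simeq C$.

**(2.2) Borel–Serre corners.** Let $R$ be subordinate to $P$, and fix a norm on $U$. Let $S$ be the set of $c=\sum c_j\in M\omega$ whose components $c_j\in U_{jj}$ have norm one. By iv), each $y\in C$ is uniquely of the form
$$y=\sum_{j=1}^m\lambda_jv_j,\qquad v_j=n\,c_j\qquad(n\in N,\ c\in S,\ \lambda_j>0).$$
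Write $n=\exp X_m\cdots\exp X_1$ with $X_j\in\mathfrak n_j$. By i), $\mathfrak n_j$ annihilates $U_{kl}$ unless $j\in\{k,l\}$. Together with iii), this gives
$$v_j=\exp(X_j)c_j\equiv c_j+[X_j,c_j]\pmod{U_{j-1}},\qquad v_1+\dots+v_j\in C_{P_j}.\tag{2.2.1}$$
The linear mapping $X\mapsto[X,c_j]=[X,c]$, from $\mathfrak n_j$ to $\bigoplus_{i<j}U_{ij}$, is injective because $N$ acts freely on $C$.

By (2.1.1), the geodesic action of $A_R$ multiplies $\lambda_j$ by $a_j^2$ and fixes $w$, $n$ and $c$. Put $\lambda_{m+1}=1$ and $t_j=\lambda_{j+1}/\lambda_j$. The corner attached to $R$ in the Borel–Serre space $\overline D$ is then, by its definition [BS: §5],
$$B_P\times C(R),\qquad C(R)=\{(n,c,t)\}=N\times S\times[0,\infty)^m.\tag{2.2.2}$$
A boundary point of $\overline D$ has *type $Q$* if the parabolic subgroup of its face is subordinate to $Q$. In (2.2.2), the type is $P_j$ for the largest $j$ with $t_j=0$.

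Let $C^{BS}$ be the union of the $C(R)$, for $R$ subordinate to $P$. Its points of type $P$ form the Borel–Serre space $\overline D_\ell$ of $C/\mathbb R_{>0}$. For $s\in C$, write $[s]=\lim_{r\to\infty}rs\in\overline D_\ell$.

Now put $U^+=U\oplus\mathbb R\mathbf 1$. Let $\mathbb S$ be the product, over $1\le j\le m$, of the spheres of rays in $U^+/U_{j-1}$. Define $\rho:C\to\mathbb S$ by letting $\rho_j(y)$ be the ray through $y+\mathbf 1$ modulo $U_{j-1}$.

**Proposition 2.2.3.** *The mapping $\rho$ extends to a topological embedding $C(R)\to\mathbb S$. For $s\in C$, the ray $\rho_j([s])$ passes through $s$. At a point where $t=0$, the ray $\rho_j$ passes through $v_j$.*

*Proof.* Define continuous functions $z_j:C(R)\to U^+$ by
$$z_{m+1}=\mathbf 1,\qquad z_j=v_j+t_jz_{j+1}.$$
By descending induction, $z_j\notin U_{j-1}$: if $t_j\neq0$ then $z_j\notin U_j$, and otherwise $z_j=v_j$. On $C$ we have $y+\mathbf 1\equiv\lambda_jz_j$ modulo $U_{j-1}$. So the rays through the $z_j$ extend $\rho$ continuously, with the stated values.

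We recover the coordinates continuously from $\rho$, again by descending induction. Suppose that $z_{j+1}$ has been recovered. The unit vector on the ray $\rho_j$ is $\mu v_j+\mu t_jz_{j+1}$ modulo $U_{j-1}$, for some $\mu>0$. Reducing it modulo $U_j$ gives $\mu t_j$. Subtracting then gives $\mu v_j$ modulo $U_{j-1}$. By (2.2.1), the $U_{jj}$-component of this is $\mu c_j$, which gives $\mu$, $c_j$ and $t_j$. The remaining components give $[X_j,c_j]$, and hence $X_j$, $v_j$ and $z_j$. $\square$

The rays in a small spherical cap fill out a convex cone. Pulling back products of caps, we get:

**Corollary 2.2.4.** *The space $C^{BS}\supset C$ has a convex base. If $\sigma$ is a simplicial cone whose relative interior $\sigma^\circ$ lies in $C$, then the closure $\widehat\sigma^{BS}$ in $\overline D_\ell$ of the open simplex $\{[s]:s\in\sigma^\circ\}$ also has a convex base. In particular, $\widehat\sigma^{BS}$ is contractible and locally contractible.* $\square$

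If $\sigma$ is rational, $\sigma\cap C$ is covered by finitely many Siegel sets [AMRT: II, §4]. These have relatively compact images in $\overline D_\ell$, so $\widehat\sigma^{BS}$ is compact.

**(2.3) Toroidal corners.** Let $\Sigma=\{\Sigma_P\}$ be a $\Gamma$-admissible collection of simplicial fans. For $\sigma\in\Sigma_P$, choose a complement $U'$ to its span $\langle\sigma\rangle$, and use the edges of $\sigma$ as coordinate axes. The real torus embedding attached to $\sigma$ is
$$U=\mathbb R^k\times U'\ \subset\ U(\sigma)=(-\infty,\infty]^k\times U'.$$
Its *$\sigma$-stratum* is $\{\infty\}^k\times U'$. Glue the $U(\sigma)$ along the open sets given by common faces, and let $C^\sharp$ be the interior of the closure of $C$ in the result. It contains the whole $\sigma$-stratum whenever $\sigma^\circ\subset C$. Coordinate boxes give a convex base of $C^\sharp$.

The étale charts of $X^{\rm tor}$ are obtained from $B_P\times C^\sharp$ by dividing by $\Gamma\cap U$, and collapsing the $\langle\tau\rangle$-orbits over each $\tau$-stratum [AMRT: III, §§5, 6]. Omitting the collapse amounts to using polar coordinates, and gives the real oriented blow-up of $X^{\rm tor}$. This is a compact manifold with corners whose interior is $X$. Let $D^\sharp$ be its universal cover; it is the space $D^\sharp_\Sigma$ of [KU].

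Each $B_P\times C^\sharp$ is simply connected and contains $D$ densely, so it lifts to an open subset of $D^\sharp$. These subsets cover $D^\sharp$. A point of a $\tau$-stratum has *type $Q$* if $\tau^\circ\subset C_Q$, and it then lies in the chart for $Q$.

**(2.4) Excentric quotients.** Both $Y=\overline D$ (see [BS: §9]) and $Y=D^\sharp$ are partial compactifications of $D$ with the following properties.

a) $\Gamma$ acts freely, properly and cocompactly on $Y$, compatibly with types.

b) The points of type $P$ lie in an open set $B_P\times Y_P$, where $Y_P$ is a finite-dimensional partial compactification of $C_P$. In this set the type depends only on the second coordinate, and every type $Q$ that occurs has $U_Q\subset U_P$.

For any such $Y$, let $Y^e$ be the quotient obtained by collapsing the $U_Q$-orbits of points of type $Q$, for all $Q$, and dividing by $\Gamma$. The definitions of [HZ2] then read
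$$\overline X^{\rm exc}=\overline D^{\,e},\qquad X^{\rm tor,exc}=(D^\sharp)^e.$$

**Lemma 2.4.1.** *Let $y=(w,z)\in Y$ have type $P$, and put $T=(\Gamma\cap U)\backslash U$. For small open neighborhoods $O_1$ of $Uw$ in $U\backslash B_P$ and $O_2$ of $z$ in $Y_P$, the set $T\times O_1\times O_2$ embeds as an open subset of $\Gamma\backslash Y$, saturated for the mapping to $Y^e$. The space $Y^e$ is compact, metrizable and finite-dimensional.*

*Proof.* If $\gamma\in\Gamma$ takes a point of $Uy$ into $Uy$, it preserves the type $P$. Hence it lies in $P$ and stabilizes $Uy$. The group of such $\gamma$ acts properly on $Uy$, where $\Gamma\cap U$ is already cocompact, so it contains $\Gamma\cap U$ with finite index. By neatness it equals $\Gamma\cap U$.

The local homeomorphism $(\Gamma\cap U)\backslash Y\to\Gamma\backslash Y$ is therefore injective on the compact torus $Ty$, and so on a neighborhood of it. Saturation follows from b).

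Thus the equivalence classes in $\Gamma\backslash Y$ are compact and have bases of saturated neighborhoods. So $Y^e$ is a Hausdorff quotient of a compact metrizable space, and is itself compact and metrizable. Its part of type $P$ is locally a locally compact subset of $(U\backslash B_P)\times Y_P$. The countable sum theorem of dimension theory now bounds the dimension. $\square$

## 3. The least common modification

**(3.1) Statement of the theorem.** Call $\Sigma$ *good* if it satisfies the following two usual conditions.

- It is *projective* [AMRT: IV, §2]. Thus there is a $\Gamma$-invariant function $\varphi$ on the union of the cones such that each top-dimensional $\sigma\in\Sigma_P$ has a linear form $f_\sigma$ with $f_\sigma\ge\varphi$ on $|\Sigma_P|$, and equality exactly on $\sigma$.
- It has *no self-identifications*: each $\gamma\in\Gamma$ fixes $\sigma\cap\gamma\sigma$ pointwise, for every cone $\sigma$. Equivalently, distinct edges of a cone are never $\Gamma$-equivalent.

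**Theorem 3.1.1.** *i) Let $\Sigma$ be good, or a simplicial refinement of a good collection. Then both projections*
$$\overline X^{\rm exc}\longleftarrow\mathrm{LCM}(\overline X^{\rm exc},X^{\rm tor,exc})\longrightarrow X^{\rm tor,exc}$$
*have contractible fibers and are homotopy equivalences.*

*ii) For an arbitrary simplicial $\Sigma$, this conclusion holds if and only if*

$(*)$ *each set $\{w\}\times\widehat\sigma^{BS}\subset\overline D$ (where $w\in B_P$, $\sigma\in\Sigma_P$, $\sigma^\circ\subset C_P$) maps injectively to $\overline X^{\rm exc}$.*

*When $(*)$ fails, some fiber over $X^{\rm tor,exc}$ is not simply connected.*

Until (3.4), $\Sigma$ is any admissible collection of simplicial fans.

**(3.2) The modification before taking quotients.** Put $\widetilde L=\mathrm{LCM}(\overline D,D^\sharp)$. Its intersection with the product of the two charts for $P$ is $B_P\times Z$, where $Z=\mathrm{LCM}(C^{BS},C^\sharp)$.

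**Proposition 3.2.1.** *The projection $\widetilde L\to D^\sharp$ is proper. If $\sigma^\circ\subset C_P$, its fiber over a point $(w,\eta)$ of the $\sigma$-stratum is $\{w\}\times\widehat\sigma^{BS}$.*

*Proof.* Let $(w_\nu,y_\nu)\in D$ converge to $(w,\eta)$. Then $y_\nu=s_\nu+b_\nu$, where $b_\nu$ converges in $U'$ and all coordinates of $s_\nu\in\sigma^\circ$ tend to $\infty$. After passing to a subsequence, $[s_\nu]$ converges to some $\xi\in\widehat\sigma^{BS}$. Choose $R$ with $\xi\in C(R)$.

By (2.2.1), $U_{m-1}$ misses the open convex set $C$. So some linear form vanishes on $U_{m-1}$ and is positive on $C$. This form tends to $\infty$ along $s_\nu$. Hence $s_\nu\to\infty$ in every $U^+/U_{j-1}$, while $(y_\nu+\mathbf 1)-s_\nu$ stays bounded. It follows that $\rho(y_\nu)$ and $\rho([s_\nu])$ have the same limit. By Proposition 2.2.3, $y_\nu\to\xi$.

As $D$ is dense in $\widetilde L$, this proves properness and one inclusion. Taking $y_\nu=\nu s+b$, where $\eta=(\infty,b)$, shows that the fiber contains $(w,[s])$ for each $s\in\sigma^\circ$. The fiber is closed, so the other inclusion follows. $\square$

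Thus the two components of a point of $\widetilde L$ have the same type, and $\Gamma$ is cocompact on $\widetilde L$. Since $\Gamma$ acts properly on $\overline D$, the projection $\widetilde L\to\overline D$ is also proper. Moreover $\widetilde L$ satisfies a) and b) of (2.4), with $Y_P=Z$. Put $L=\widetilde L^{\,e}$. We obtain surjections
$$\overline X^{\rm exc}\xleftarrow{\ p_1\ }L\xrightarrow{\ p_2\ }X^{\rm tor,exc}.$$

*These have the same fibers as the two projections of $\widetilde L$.* Indeed, let $y$ be a point of type $P$ in $\overline D$ or $D^\sharp$. The compact fiber over $y$ maps onto the fiber over its class. It does so injectively: by Lemma 2.4.1, an equation $\gamma uy=y$ with $\gamma\in\Gamma$ and $u\in U$ forces $\gamma\in U$, and so $\gamma u=1$.

**(3.3) The homotopy equivalences.**

**Lemma 3.3.1.** *$L$ is locally contractible.*

*Proof.* Consider a boundary point represented by $(w,z)$, with $z=(\xi,\eta)\in Z$. We may take $\eta$ in the $\sigma$-stratum, with $\sigma^\circ\subset C_P$, and $\xi\in C(R)$. We will push a neighborhood into that stratum by the dilations $s+b\mapsto s/\varepsilon+b$.

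By Proposition 2.2.3, near $z$ we may regard $Z$ as a subspace of $\mathbb S\times U(\sigma)$. It is locally compact, so it is closed in a neighborhood of $z$. For $\varepsilon\in[0,1]$ and $b\in U'$, let $g_{\varepsilon,b}$ be the endomorphism of $U^+$ that is the identity on $U$ and sends $\mathbf 1$ to $\varepsilon\mathbf 1-(1-\varepsilon)b$. On $\mathbb S\times U(\sigma)$, put
$$\delta_\varepsilon(x;s,b)=(g_{\varepsilon,b}\,x;\ s/\varepsilon,\ b),\qquad\text{where } s/0=(\infty,\dots,\infty).$$
The rays of $\rho(\xi)$ come from $U$. Hence $\delta$ is defined and continuous near $[0,1]\times\{z\}$, and $\delta_\varepsilon(z)=z$ for all $\varepsilon$. For $\varepsilon>0$,
$$g_{\varepsilon,b}(s+b+\mathbf 1)=\varepsilon\,(s/\varepsilon+b+\mathbf 1),$$
so $\delta_\varepsilon$ takes a point $s+b\in C$ near $z$ to the point $s/\varepsilon+b\in C$. By density, all the $\delta_\varepsilon$ take a fixed small neighborhood of $z$ in $Z$ into $Z$.

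For $\varepsilon>0$, $\delta_\varepsilon$ preserves toroidal strata, and hence types. The image of $\delta_0$ has type $P$, where all of $T$ is collapsed. So the homotopy $\mathrm{id}\times\delta_\varepsilon$, on the neighborhoods of Lemma 2.4.1, descends to $L$. It fixes the given point, and deforms a neighborhood of it into the part of $L$ over the $\sigma$-stratum. By Proposition 3.2.1, that part is locally
$$(U\backslash B_P)\times\widehat\sigma^{BS}\times U',$$
which is locally contractible by Corollary 2.2.4. $\square$

**Proposition 3.3.2.** *The mappings $p_1$ and $p_2$ have contractible fibers and are homotopy equivalences.*

*Proof.* By Proposition 1.2.1 and Lemmas 2.4.1 and 3.3.1, it suffices to show that the fibers are contractible and locally contractible. The fibers of $p_2$ over the boundary are the sets $\widehat\sigma^{BS}$, so Corollary 2.2.4 settles that case.

For $p_1$, let $F\subset Z$ be the fiber over a point $(w,\xi)\in\overline D$ of type $P$. By Proposition 3.2.1, $F$ is a compact union of strata of the manifold with corners $C^\sharp$. It is therefore locally contractible, and so is a retract of a neighborhood in $Z$. By properness, that neighborhood contains the inverse image $Z_O$ of a member $O\ni\xi$ of the convex base of $C^{BS}$. Intersections of convex sets are convex, so $Z_O\supset O\cap C$ inherits a convex base from $C^{BS}$ and $C^\sharp$. By Lemma 1.1.1, $Z_O$ is contractible, and hence so is its retract $F$. $\square$

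**Corollary 3.3.3.** *For every simplicial $\Sigma$, the spaces $\overline X^{\rm exc}$ and $X^{\rm tor,exc}$ are homotopy equivalent.* $\square$

**(3.4) Proof of the theorem.** As $L$ is a compactification of $X$, we have a surjection
$$(p_1,p_2):L\to\mathrm{LCM}(\overline X^{\rm exc},X^{\rm tor,exc}).$$
Condition $(*)$ says that $p_1$ is injective on each fiber of $p_2$. In that case the surjection is a homeomorphism, and Proposition 3.3.2 gives the conclusion of the theorem.

Suppose that $(*)$ fails for $\{w\}\times\widehat\sigma^{BS}$. The image of this set in $\overline X^{\rm exc}$ is a fiber of the least common modification over $X^{\rm tor,exc}$. By Lemma 2.4.1, $(U\backslash B_P)\times\overline D_\ell$ is a covering space of its image in $\overline X^{\rm exc}$. A path in $\widehat\sigma^{BS}$ between two identified points gives a loop in the fiber whose lift is not closed. So the fiber is not simply connected. This proves ii).

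If $(w,\xi)$ and $(w,\xi')$ have the same image in $\overline X^{\rm exc}$, then $\xi'=\gamma\xi$ for some $\gamma\in\Gamma\cap P$. Also, $\widehat\tau^{BS}\subset\widehat\sigma^{BS}$ whenever $\tau\subset\sigma$. So $(*)$ holds for good collections and their refinements by the next lemma, and this proves i).

**Lemma 3.4.1.** *Let $\Sigma$ be good, $\sigma\in\Sigma_P$ top-dimensional, and $\gamma\in\Gamma\cap P$. If $\widehat\sigma^{BS}$ meets $\gamma\widehat\sigma^{BS}$, then $\gamma$ acts trivially on $U$.*

*Proof.* Take a common point. It lies in the face $t=0$ of some $C(R)$; let $v_1,\dots,v_m$ be its vectors. Suppose inductively that $\gamma$ is trivial on $U_{j-1}$.

The images of $\sigma$ and $\gamma\sigma$ in $U/U_{j-1}$ are polyhedral, hence closed. By Proposition 2.2.3, there are therefore $u\in\sigma$ and $u'\in\gamma\sigma$, both congruent to $v_j$ modulo $U_{j-1}$. The linear form
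$$f=f_\sigma-f_{\gamma\sigma}=f_\sigma-f_\sigma\circ\gamma^{-1}$$
vanishes on $U_{j-1}$, so $0\ge f(u)=f(u')\ge0$. Hence $f_{\gamma\sigma}(u)=\varphi(u)$. This means that $u\in\sigma\cap\gamma\sigma$, so $\gamma u=u$.

Thus $\gamma$ fixes $v_j$, and with it the point $v_1+\dots+v_j\in C_{P_j}$. So $\gamma\in P_j$. An automorphism of $C_{P_j}$ that fixes a point and preserves a lattice has finite order. By neatness, $\gamma$ is trivial on $U_j$. $\square$

(3.4.2) *Remark.* Condition $(*)$ can fail. At a cusp of a Hilbert modular surface, take a fan with a single orbit of edges. For a two-dimensional cone $\sigma$, the ends of the interval $\widehat\sigma^{BS}$ are identified in $\overline X^{\rm exc}$, and the fiber is a circle.

## 4. Homogeneous vector bundles

A representation of $K$ defines a vector bundle $\mathcal E$ on $X$. It has an extension $\overline{\mathcal E}^{\rm red}$ to $\overline X^{\rm red}$ [Z1: §1], with pullback $\overline{\mathcal E}^{\rm exc}$ to $\overline X^{\rm exc}$. It also has the canonical extension $\mathcal E^{\rm tor}$ [Mu], which descends to $\mathcal E^{\rm tor,exc}$. The identity of $\mathcal E$ need not extend to an isomorphism over $L$. We show that its unitary part does.

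**(4.1) Two frames.** In the coordinates of (2.2), write a point of $D$ locally as $gg_\ell a\cdot o$. Here $g\in W_PG_h^0$ depends continuously and $U$-equivariantly on $w$, the element $g_\ell\in NM$ depends continuously on $(n,c)$, and $a_j^2=\lambda_j$.

By the definitions of the extensions, $F=gg_\ell a$ gives a frame of $\overline{\mathcal E}^{\rm exc}$, being equivariant for $U$ and for the geodesic action. Likewise $F'=\exp(i(y-\omega))g$ gives a frame of $\mathcal E^{\rm tor}$ and $\mathcal E^{\rm tor,exc}$, being $U(\mathbb C)$-equivariant. Since $y=g_\ell a\,\omega$,
$$F'^{-1}F=\exp(i\omega)\,g_\ell a\,\exp(-i\omega).$$
This lies in the stabilizer of $o$ in $G(\mathbb C)$, which acts on the fiber through its Levi quotient $K_{\mathbb C}$. So the transition function is $\chi(g_\ell a)$, for a homomorphism $\chi:G_\ell^0\to K_{\mathbb C}$. This is the familiar canonical automorphy factor (cf. [HZ1]).

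In $SL_2$, $\chi(a)$ is an element of $SO_2(\mathbb C)$ with positive eigenvalues. Hence $\chi(A_R)\subset\exp(i\operatorname{Lie}K)$. The weights of $\chi(A_R)$ on $\operatorname{Lie}K_{\mathbb C}$ are among those of (2.1, i), because $\chi$ comes from a conjugation. So each weight, or its inverse, is a product of non-negative powers of the $t_j$.

**(4.2) Polar decomposition.** Embed $K$ in a unitary group, and let $\kappa:K_{\mathbb C}\to K$ be the unitary factor in the polar decomposition.

**Lemma 4.2.1.** *The mapping $(x,a)\mapsto\kappa(x\chi(a))$ extends continuously, in the coordinates $t$, to $K_{\mathbb C}\times[0,\infty)^m$.*

*Proof.* It suffices to show that $\kappa(x_\nu\chi(a_\nu))$ converges whenever $x_\nu$ and $t(a_\nu)$ do. Absorbing a convergent factor into $x_\nu$, we may assume that each $t_j(a_\nu)$ is identically $1$ or tends to $0$. Then each weight is identically $1$ on the sequence, or tends to $0$ or to $\infty$.

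The weights of the first and last kinds give the Levi factor and the unipotent radical of a parabolic subgroup of $K_{\mathbb C}$. The corresponding Iwasawa decomposition $x_\nu=k_\nu n_\nu l_\nu$ has convergent factors, with $k_\nu\in K$, with $n_\nu$ in the radical, and with $l_\nu$ positive and commuting with $\chi(a_\nu)$. Then $p_\nu=l_\nu\chi(a_\nu)$ is positive, and
$$x_\nu\chi(a_\nu)=k_\nu\,p_\nu\epsilon_\nu,\qquad\epsilon_\nu=p_\nu^{-1}n_\nu p_\nu\to1.$$

It remains to see that $\kappa(p\epsilon)\to1$ as $\epsilon\to1$, uniformly in the positive matrix $p$. This is a known estimate (cf. [Li]), with the following proof. Let $p\epsilon=uq$ be the polar decomposition. Taking adjoints gives $pu=(\epsilon^*)^{-1}q$, so
$$p(u-1)+(u-1)q=p(\epsilon-1)+\big((\epsilon^*)^{-1}-1\big)q.$$
Use orthonormal eigenbases of $p$ on the left and of $q$ on the right. Each matrix entry of $u-1$ is then a convex combination of the corresponding entries of $\epsilon-1$ and $(\epsilon^*)^{-1}-1$. $\square$

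**(4.3) The Goresky–Tai conjecture.** Let $k:X^{\rm tor,exc}\to\overline X^{\rm exc}$ be the composite of a homotopy inverse of $p_2$ with $p_1$.

**Theorem 4.3.1.** *One has $p_1^*\overline{\mathcal E}^{\rm exc}\simeq p_2^*\mathcal E^{\rm tor,exc}$. Hence $k^*\overline{\mathcal E}^{\rm exc}\simeq\mathcal E^{\rm tor,exc}$.*

*Proof.* The frames $F$ define a principal $K$-bundle on $\overline X^{\rm exc}$, and the frames $F'$ a principal $K_{\mathbb C}$-bundle on $X^{\rm tor,exc}$. Reduce the latter to $K$, which is possible since $K_{\mathbb C}/K$ is contractible. If $F''$ is a local frame of the reduction, then $F'=F''x$, with $x$ a continuous $K_{\mathbb C}$-valued function on an open subset of $X^{\rm tor,exc}$.

Over $X$ we have $F=F''x\chi(g_\ell)\chi(a)$. The rule
$$F\longmapsto F''\,\kappa\big(x\chi(g_\ell)\chi(a)\big)$$
is independent of the two $K$-frames, because $\kappa$ commutes with left and right multiplication by $K$. So it defines an isomorphism of $K$-bundles on $X$. Near a point of type $P$, the functions $x$, $g_\ell$ and $t$ are continuous on $L$. By Lemma 4.2.1, the isomorphism extends over $L$. $\square$

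Let $\alpha$ and $\beta$ be the projections of $\mathrm{LCM}(\overline X^{\rm red},X^{\rm tor})$ to $X^{\rm tor}$ and $\overline X^{\rm red}$. The mappings $h$ of [GT] are defined when $\alpha$ is a homotopy equivalence, by composing a homotopy inverse of $\alpha$ with $\beta$.

**Corollary 4.3.2.** *For every such $h$, one has $h^*\overline{\mathcal E}^{\rm red}\simeq\mathcal E^{\rm tor}$.*

*Proof.* Put $L'=L\times_{X^{\rm tor,exc}}X^{\rm tor}$. By the description of the fibers in (3.2), this is the quotient of $\Gamma\backslash\widetilde L$ that collapses the $\langle\tau\rangle$-orbits over each $\tau$-stratum. The homotopy of Lemma 3.3.1 descends to it as well. The part over the $\sigma$-stratum acquires only the extra manifold factor $T/\langle\sigma\rangle$, so $L'$ is locally contractible.

The mapping $L'\to X^{\rm tor}$ has the same fibers as $p_2$, so it has a homotopy inverse $\iota$ by Proposition 1.2.1. Since $X$ is dense in $L'$, there is a morphism $r:L'\to\mathrm{LCM}(\overline X^{\rm red},X^{\rm tor})$. Then $\alpha r\iota\simeq\mathrm{id}$, and so $h\simeq\beta r\iota$. By Theorem 4.3.1, the pullbacks of $\overline{\mathcal E}^{\rm red}$ and $\mathcal E^{\rm tor}$ to $L'$ are isomorphic. Now apply $\iota^*$. $\square$
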